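\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4-2}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{Polynomial Assignment Maps and the Limits of System-Environment Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An assignment map specifies the initial system-environment state that accompanies each state of an open system. By Pechukas' theorem, a linear, consistent, and positive assignment produces no correlations. We extend this theorem to polynomial assignments of every degree $n$, keeping consistency and positivity on all states. We find a normal form for these maps and determine exactly, for every state, how far apart two conditional states of the environment can be. In all dimensions the mutual information is at most $4\log n+O(1)$, the discord at most $2\log n+O(1)$, and the robustness of entanglement $O(n^2)$. All three rates are attained. Finally, for assignments that a quantum channel can produce from $n$ copies of the system, the supremum of the mutual information is exactly $\log n$.
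\end{abstract}

\maketitle

\section{Introduction}

The reduced dynamics of a system $\mathsf S$ is determined by its coupling to an environment $\mathsf E$ and by an assignment map $\A$, which gives the initial $\mathsf{SE}$ state $\A[\eta]$ for each state $\eta$ of $\mathsf S$. Pechukas showed for a qubit that a linear, consistent, and positive assignment has the form $\A[\eta]=\eta\otimes\tau$ with $\tau$ fixed \cite{pechukas}. Jordan, Shaji, and Sudarshan extended this to all finite dimensions \cite{jss}. Correlations therefore require giving up one of the three conditions. The exchange between Alicki and Pechukas pointed to linearity \cite{alicki}. Rodr\'iguez-Rosario, Modi, and Aspuru-Guzik \cite{rma} gave a constructive proof of the theorem and examined the other two options. They found that dropping consistency admits classical correlations and dropping positivity admits quantum ones, and they tied the loss of positivity to the no-broadcasting theorem.

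Most later work has kept linearity. The structure of positive and completely positive assignments that are consistent only on a subset of states is now known \cite{lu,sargolzahi}, and there is a general framework for restricted domains \cite{dominy}. Nonpositive broadcasting has developed into virtual broadcasting \cite{virtual}. From it, Fullwood and Ye recently built linear assignments that reach every joint state but are in general positive only on part of the state space \cite{fullwood}.

Less is known when linearity is dropped. Carteret, Terno, and \.Zyczkowski observed that nonlinear product assignments can reproduce any dynamics \cite{carteret}. With no restriction at all, one can even assign to each state its canonical purification. On the other hand, no positive map on finitely many copies purifies all states \cite{liu,deltoro}, and doing so approximately in dimension $d$ takes $\Omega(d)$ copies \cite{liu}. These results leave open how much correlation a given amount of nonlinearity allows.

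We measure nonlinearity by polynomial degree. We call $\A$ an \emph{assignment of degree $n$} if it is
\begin{enumerate}
\item[$i.$] polynomial: the entries of $\A[\eta]$ are polynomials of degree at most $n$ in the entries of $\eta$,
\item[$ii.$] consistent: $\Tr_{\mathsf E}\A[\eta]=\eta$ for all states $\eta$,
\item[$iii.$] positive: $\A[\eta]\ge0$ for all states $\eta$.
\end{enumerate}
Condition $(i)$ says that $\A[\eta]=\mathcal L[\eta^{\otimes n}]$ for a linear map $\mathcal L$, which need not be positive on other inputs. The case $n=1$ is the setting of Theorem 1 of Ref.~\cite{rma}.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
Assignment & Mutual information & Discord\\ \hline
Linear \cite{pechukas,jss,rma} & $0$ & $0$\\
Channel on $n$ copies & $\log n$ & $\le\log n$\\
Degree $n$ & $4\log n+O(1)$ & $2\log n+O(1)$\\
Unrestricted & $\infty$ & $\infty$
\end{tabular}
\end{ruledtabular}
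\caption{Suprema of the correlations of consistent, positive assignments, taken over all states and all dimensions. The two middle rows are proved in this paper.}
\label{tab}
\end{table}

In this paper we replace that theorem by sharp statements for every $n$, some of which are collected in Table~\ref{tab}. We first isolate the part of Pechukas' argument that does not use linearity. From it we derive a normal form, an exact formula for the conditional states of $\mathsf E$, and dimension-independent bounds on classical and quantum correlations. We then return to broadcasting and treat the case where $\mathcal L$ is a channel. Our use of extremal polynomials follows the idea of the polynomial method in query complexity \cite{polymethod}.

\section{Pechukas' Theorem}\label{sec:pech}

All spaces are finite dimensional, $d\ge2$ is the dimension of $\mathsf S$, and logarithms are in base two. An operator on $\mathsf S$ acts on $\mathsf{SE}$ as its tensor product with the identity.

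Pechukas' argument has two steps. The first uses only $(ii)$ and $(iii)$. If $\eta\ket v=0$, then $\bra v\A[\eta]\ket v$ is a positive operator on $\mathsf E$ with zero trace, so it vanishes. By positivity,
\begin{equation}\label{support}
\operatorname{supp}\A[\eta]\subseteq(\operatorname{supp}\eta)\otimes\mathcal H_{\mathsf E}.
\end{equation}
In particular, pure states are sent to product states. The second step uses linear relations among pure states to show that they all receive the same state of $\mathsf E$.

The second step fails already at degree two. For Hermitian $Z$ with $\|Z\|\le1$ we have $-\eta\le\eta Z\eta\le\eta$. Hence
\begin{equation}
\A[\eta]=\frac{\eta+\eta Z\eta}{2}\otimes\proj0+\frac{\eta-\eta Z\eta}{2}\otimes\proj1
\end{equation}
is consistent and positive, and it is in general correlated. The term that carries the correlations has a factor $\eta$ on each side. In the next section we show that Eq.~(\ref{support}) forces this pattern at every degree.

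\section{Polynomial assignments}

Multiplying terms of lower degree by powers of $\Tr\eta$, we extend $\A$ to a homogeneous polynomial of degree $n$ on all complex $d\times d$ matrices. For $X\ge0$ it satisfies
\begin{equation}\label{homog}
\A[X]\ge0,\qquad \Tr_{\mathsf E}\A[X]=(\Tr X)^{n-1}X .
\end{equation}

{\sl Theorem 1.}
Every assignment of degree $n$ has the form
\begin{equation}\label{normal}
\A[\eta]=\eta\otimes\Theta(\eta)+\eta\,K(\eta)\,\eta .
\end{equation}
Here $\Theta$ and $K$ are homogeneous polynomials of degrees $n-1$ and $n-2$, whose values are Hermitian operators on $\mathsf E$ and $\mathsf{SE}$, respectively. For $n=1$, $K=0$.

{\sl Proof.}
Fix a basis of $\mathsf E$ and let $F(X)=\bra e\A[X]\ket{e'}$ be one $d\times d$ block. Let $X^\#$ be the adjugate of $X$, and let $\Sigma=\{X:\det X=0\}$. For singular $X\ge0$, Eq.~(\ref{support}) gives
\begin{equation}\label{adj}
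X^\#F(X)=F(X)X^\#=0 .
\end{equation}
Thus Eq.~(\ref{adj}) holds for $X=YY^\dagger$ with $Y$ any $d\times(d-1)$ matrix. A polynomial identity in $Y$ and $Y^\dagger$ stays true when $Y^\dagger$ is replaced by an independent matrix, so Eq.~(\ref{adj}) holds on all of $\Sigma$. Since $\det X$ is irreducible, $X^\#F=(\det X)G$ for a polynomial matrix $G$, homogeneous of degree $n-1$. Multiplying by $X$ gives $F=XG$.

Let $\Sigma^\circ$ be the set of matrices of rank $d-1$. There the range of $X^\#$ is the line $\ker X$. Since $XGX^\#=0$, the matrix $G$ preserves this line, and
\begin{equation}\label{eigen}
G(X)X^\#=t(X)X^\#
\end{equation}
for a scalar $t(X)$. Some entry of $X^\#$ is nonzero at each point of $\Sigma^\circ$, so $t$ is a regular function there.

We use two standard facts \cite{hartshorne}. An irreducible affine hypersurface that is smooth outside a subset of codimension at least two is normal. On a normal affine variety, a function that is regular outside a closed subset of codimension at least two is the restriction of a polynomial. The gradient of $\det X$ is the transpose of $X^\#$, so $\Sigma^\circ$ is smooth, and its complement has codimension three in $\Sigma$. Hence $t$ is the restriction of a polynomial. As $\Sigma$ is a cone and $t$ is homogeneous, we may keep only the part of degree $n-1$.

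By Eq.~(\ref{eigen}), $(G-t\openone)X^\#$ vanishes on $\Sigma$. It therefore equals $(\det X)K'$, with $K'$ homogeneous of degree $n-2$ and $K'=0$ if $n=1$. Multiplying by $X$ on the right gives $G=t\openone+K'X$, so $F=tX+XK'X$. Collecting the blocks and taking Hermitian parts yields Eq.~(\ref{normal}). $\square$

{\sl Remark.}
For $n=1$ this is $\A[\eta]=\eta\otimes\tau$, which is Pechukas' theorem. The algebra in the proof is closely related to the exactness of the Gulliksen--Neg{\aa}rd complex \cite{gn}.

Positivity also limits the size of the second term in Eq.~(\ref{normal}), as we show in the next two subsections. There we take $n\ge2$ and write
\begin{equation}
m=n-1,\qquad \kappa=m\cot\frac{\pi}{4m},
\end{equation}
so that $1\le\kappa\le4m^2/\pi$. The eigenvalues of $\eta$ are $\lambda_1\ge\lambda_2\ge\cdots$, with orthonormal eigenvectors $\ket1,\ket2,\dots$. By Eq.~(\ref{support}), $\A$ restricts to an assignment of degree $n$ on the support of $\eta$, and pure states carry no correlations. In proving upper bounds we may therefore assume that $\eta$ is invertible and $d\ge2$.

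\subsection{Conditional states of the environment}

Conditioning a joint state $\rho$ on the outcome of a measurement on $\mathsf S$ leaves $\mathsf E$ in some state. Let $\delta(\rho)$ be the largest trace distance $\frac12\|\tau-\tau'\|_1$ between two states obtainable in this way. It vanishes exactly when $\rho$ is a product.

For $\rho=\A[\eta]$ with $\eta$ invertible, define
\begin{equation}
J=\eta^{-1/2}\A[\eta]\,\eta^{-1/2},\qquad J(\psi)=\bra\psi J\ket\psi .
\end{equation}
Since $\Tr_{\mathsf E}J=\openone$, the operator $J(\psi)$ is a state for every unit vector $\psi$. The outcome $\proj u$ gives the conditional state $J(\psi)$ with $\psi\propto\eta^{1/2}u$, and general outcomes give mixtures of these. Hence $\delta=\max_{\psi,\phi}\frac12\|J(\psi)-J(\phi)\|_1$.

For $0\le b\le1$, let $\Delta_n(b)$ be the largest value of $f(b)$ over real polynomials with
\begin{equation}\label{class}
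\deg f\le m,\quad f(0)=0,\quad |f|\le1\text{ on }[0,1].
\end{equation}
Let $T_m$ be the Chebyshev polynomial, $c=\cos(\pi/2m)$, and $s_1=[c-\cos(\pi/m)]/(1+c)$. Appendix~\ref{app} shows that
\begin{equation}\label{Delta}
\Delta_n(b)=\begin{cases}-T_m\big(c-(1+c)b\big),& b\le s_1,\\ 1,& b\ge s_1,\end{cases}
\end{equation}
that $\Delta_n$ is nondecreasing, and that $\Delta_n(b)\le\kappa b$.

The idea of the next lemma is to shrink the weight of one part of $\eta$ to zero. In that limit the assignment acts linearly on this part, and Pechukas' theorem applies. The degree then limits how fast correlations can return as the weight is restored.

{\sl Lemma 1.}
Let $P$ be a projector of rank two, and let $\psi,\phi$ be unit vectors in its range. Then
\begin{equation}
\tfrac12\|J(\psi)-J(\phi)\|_1\le\Delta_n(\Tr P\eta).
\end{equation}

{\sl Proof.}
Let $b=\Tr P\eta$. Since $\Delta_n(1)=1$, we may assume $b<1$. Write $\hat X=\eta^{1/2}X\eta^{1/2}$, and define the state $\zeta=(\eta-\hat P)/(1-b)$ and the polynomial map
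\begin{equation}
\mathcal G[Y]=P\eta^{-1/2}\A[Y]\,\eta^{-1/2}P .
\end{equation}
Let $X\ge0$ be supported on the range of $P$, and let $a\ge0$. By Eq.~(\ref{homog}), $\mathcal G[a\zeta+\hat X]$ is positive and
\begin{equation}\label{marg}
\Tr_{\mathsf E}\mathcal G[a\zeta+\hat X]=(a+\Tr\hat X)^{m}X .
\end{equation}
In particular $\mathcal G[a\zeta]=0$. The derivative
\begin{equation}
\mathcal D[X]=\lim_{s\downarrow0}s^{-1}\mathcal G[\zeta+s\hat X]
\end{equation}
is linear in $X$. It is positive as a limit of positive operators, and consistent by Eq.~(\ref{marg}). Theorem 1 with $n=1$ gives $\mathcal D[X]=X\otimes\tau$.

Now set
\begin{equation}
J_s=\frac bs\,\mathcal G\Big[(1-s)\zeta+\frac sb\hat P\Big].
\end{equation}
Because $\mathcal G[\zeta]=0$, this is a polynomial in $s$ of degree at most $m$. For $0\le s\le1$ it is positive, with $\Tr_{\mathsf E}J_s=P$. The derivative of $\mathcal G$ at $\zeta$ along $\zeta$ vanishes, so $J_0=\mathcal D[P]=P\otimes\tau$. Also $J_b=PJP$.

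For any operator $0\le M\le\openone$ on $\mathsf E$, the polynomial
\begin{equation}
f(s)=\Tr\big[M\big(\bra\psi J_s\ket\psi-\bra\phi J_s\ket\phi\big)\big]
\end{equation}
is a difference of two probabilities and vanishes at $s=0$. It satisfies Eq.~(\ref{class}), so $f(b)\le\Delta_n(b)$. Maximizing over $M$ gives the claim. $\square$

{\sl Theorem 2.}
For every $n\ge2$ and every state $\eta$ of rank at least two,
\begin{equation}
\max_{\A}\ \delta(\A[\eta])=\Delta_n(\lambda_1+\lambda_2),
\end{equation}
where the maximum is over all assignments of degree $n$ and all environments. It is attained when $\mathsf E$ is one classical bit.

{\sl Proof.}
Any two vectors lie in the range of a projector $P$ of rank two, and $\Tr P\eta\le\lambda_1+\lambda_2$. The upper bound thus follows from Lemma 1.

For the converse, let $b=\lambda_1+\lambda_2$, and let $f(s)=s\,h(s)$ satisfy Eq.~(\ref{class}) with $f(b)=\Delta_n(b)$. Put $P=\proj1+\proj2$ and $Z=\proj1-\proj2$. For an arbitrary state $\xi$ define
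\begin{align}
F(\xi)&=h(\Tr P\xi)\,\big[2\xi Z\xi-(\Tr Z\xi)\,\xi\big],\\
\A[\xi]&=\frac{\xi+F(\xi)}2\otimes\proj0+\frac{\xi-F(\xi)}2\otimes\proj1 .
\end{align}
This map is consistent and has degree at most $(m-1)+2=n$.

To check positivity, let $W=\xi^{1/2}Z\xi^{1/2}$. Then
\begin{equation}
F(\xi)=h(\Tr P\xi)\ \xi^{1/2}\big[2W-(\Tr W)\openone\big]\xi^{1/2}.
\end{equation}
The operator $W$ is a difference of two positive operators of rank at most one. Its eigenvalues are therefore $\mu_+\ge0$, $-\mu_-\le0$, and zeros, with $\mu_++\mu_-=\|W\|_1\le\Tr P\xi$. The bracket has eigenvalues among $\pm(\mu_++\mu_-)$ and $\mu_--\mu_+$, so its norm is at most $\Tr P\xi$. Since $|s\,h(s)|\le1$, we get $-\xi\le F(\xi)\le\xi$, and $\A$ is positive.

At $\xi=\eta$ we find $\bra1F\ket1=\lambda_1f(b)$ and $\bra2F\ket2=-\lambda_2f(b)$. The outcomes $\ket1$ and $\ket2$ leave the bit with biases $\pm f(b)$, and these two states are at distance $f(b)$. $\square$

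{\sl Remark.}
For quadratic assignments the exact value is $\lambda_1+\lambda_2$. For every degree, $\delta\le(8/\pi)(n-1)^2\|\eta\|$. Pechukas' conclusion thus survives approximately, for all measurements on $\mathsf S$, as long as $n\ll\|\eta\|^{-1/2}$.

\subsection{Classical and quantum correlations}

Write $\rho=\A[\eta]=\sum_{ij}\ket i\bra j\otimes A_{ij}$ in an eigenbasis of $\eta$, and let $\rho_{\rm cl}=\sum_i\proj i\otimes A_{ii}$. The mutual information splits as $I(\rho)=\chi+Q$, where
\begin{equation}
\chi=I(\rho_{\rm cl}),\qquad Q=S(\rho_{\rm cl})-S(\rho).
\end{equation}
Here $\chi$ is the correlation that survives a measurement of $\mathsf S$ in that basis, and $Q$ is the diagonal discord \cite{diagdiscord}. The quantum discord \cite{discord} with respect to measurements on $\mathsf S$ is at most $Q$, and so is the relative entropy of entanglement. The robustness of entanglement $\mathcal R$ is the least $t$ for which $\rho=(1+t)\sigma_+-t\sigma_-$ with separable states $\sigma_\pm$ \cite{vidal}.

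We need a bound on the off-diagonal blocks. It rests on Schur's inequality \cite{borwein}: if a real polynomial $p$ of degree at most $k-1$ obeys $\sqrt{1-t^2}\,|p(t)|\le1$ on $[-1,1]$, then $|p|\le k$ there. By applying real linear functionals, the same holds for polynomials with values in a normed space.

{\sl Lemma 2.}
For $i\ne j$, $\|A_{ij}\|_1\le2m(2m-1)\lambda_i\lambda_j$.

{\sl Proof.}
Suppose $\lambda_i+\lambda_j<1$, and let $\zeta$ be the normalized part of $\eta$ orthogonal to $\ket i$ and $\ket j$. Let $B(x,y)$ be the $ij$ block of
\begin{equation}
\A\big[x\proj i+y\proj j+(1-x-y)\zeta\big].
\end{equation}
For $x,y\ge0$ and $x+y\le1$ this operator is positive, and its $ii$ and $jj$ blocks have traces $x$ and $y$. Hence $\|B\|_1\le\sqrt{xy}$. So $B$ vanishes on both axes, and $B=xyH$ for a polynomial $H$ of degree at most $m-1$.

Substitute $x=u$ and $y=(1-u)v$ with $u,v\in[0,1]$. Then $H$ has degree at most $m-1$ in each of $u$ and $v$, and
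\begin{equation}
\sqrt{u(1-u)v}\ \|H\|_1\le1 .
\end{equation}
Schur's inequality with $t=2u-1$ gives $\sqrt v\,\|H\|_1\le2m$. Next put $v=1-t^2$, so that $H$ has degree at most $2m-2$ in $t$. A second application gives $\|H\|_1\le2m(2m-1)$. Now take $(x,y)=(\lambda_i,\lambda_j)$.

If $\lambda_i+\lambda_j=1$, use only the segment $x=u$, $y=1-u$. There $B=u(1-u)H$ with $\deg H\le m-1$, and the first application gives $\|H\|_1\le2m$. $\square$

{\sl Theorem 3.}
For every assignment of degree $n\ge2$, every state $\eta$, and every eigenbasis of $\eta$,
\begin{align}
Q&\le2\log(n-1)+2,\label{Qb}\\
\chi&\le2\log(n-1)+\log(32/\pi),\label{chib}\\
I&\le4\log(n-1)+\log(128/\pi),\label{Ib}\\
\mathcal R&\le(8/\pi)(n-1)^2.\label{Rb}
\end{align}

{\sl Proof.}
For positive operators write $D(X\|Y)=\Tr X(\log X-\log Y)$. Operator monotonicity of the logarithm gives two facts. First, $D(X\|Y)\le(\Tr X)\log\gamma$ whenever $X\le\gamma Y$. Second, $D(X\|Y)+D(X'\|Y)\le D(X+X'\|Y)$.

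We bound $Q$ by a block version of a known inequality between coherence measures \cite{rana}. For $i<j$ the polar decomposition gives
\begin{equation}
\ket i\bra j\otimes A_{ij}+\text{h.c.}\le\proj i\otimes|A_{ij}^\dagger|+\proj j\otimes|A_{ij}| .
\end{equation}
Hence $\rho\le\gamma\sigma$ for a block-diagonal state $\sigma$, where by Lemma 2
\begin{equation}
\gamma=1+\sum_{i\ne j}\|A_{ij}\|_1\le1+2m(2m-1)\le4m^2 .
\end{equation}
As $\sigma$ is block diagonal, $D(\rho\|\sigma)=Q+D(\rho_{\rm cl}\|\sigma)$. So $Q\le\log\gamma$, which is Eq.~(\ref{Qb}).

We bound $\chi$ with the splitting used in continuity bounds for entropies \cite{afw}. Let $\tau_i=A_{ii}/\lambda_i$, and let $\tau=\tau_d$ belong to the smallest eigenvalue. Write $\tau_i-\tau=\alpha_i-\beta_i$, with $\alpha_i,\beta_i\ge0$ both of trace $\epsilon_i=\frac12\|\tau_i-\tau\|_1\le1$. Lemma 1 gives
\begin{equation}\label{eps}
\epsilon_i\le\kappa(\lambda_i+\lambda_d)\le2\kappa\lambda_i .
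\end{equation}
Put $\omega=\sum_i\lambda_i\alpha_i$ and $\epsilon=\Tr\omega=\sum_i\lambda_i\epsilon_i$. If $\epsilon=0$ then $\chi=0$, so let $\epsilon>0$. Since $\tau_i+\beta_i=\tau+\alpha_i$ and $\alpha_i\le\omega/\lambda_i$,
\begin{align}
D(\tau_i\|\tau+\omega)+D(\beta_i\|\tau+\omega)&\le D(\tau+\alpha_i\|\tau+\omega)\nonumber\\
&\le D(\alpha_i\|\omega)\nonumber\\
&\le\epsilon_i\log(1/\lambda_i).
\end{align}
The middle step is joint convexity. Monotonicity under the trace gives $D(\beta_i\|\tau+\omega)\ge\epsilon_i\log[\epsilon_i/(1+\epsilon)]$. Together with Eq.~(\ref{eps}),
\begin{equation}
D(\tau_i\|\tau+\omega)\le\epsilon_i\log\frac{2\kappa(1+\epsilon)}{\epsilon_i^2}.
\end{equation}
For any state $\nu$ of $\mathsf E$ we have $\chi\le\sum_i\lambda_iD(\tau_i\|\nu)$. Take $\nu=(\tau+\omega)/(1+\epsilon)$ and use the concavity of $-x\log x$ to obtain
\begin{equation}
\chi\le\log(1+\epsilon)+\epsilon\log\frac{2\kappa(1+\epsilon)}{\epsilon^2}.
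\end{equation}
The right side has derivative $\log[2\kappa(1+\epsilon)/(e\epsilon^2)]$, which is positive on $(0,1]$. Its value at $\epsilon=1$ is $\log 8\kappa$. This proves Eq.~(\ref{chib}), and adding Eq.~(\ref{Qb}) gives Eq.~(\ref{Ib}).

To bound $\mathcal R$, take the Fourier transform $\{\psi_j\}$ of the eigenbasis, for which $\bra{\psi_j}\eta\ket{\psi_j}=1/d$. Expanding $J$ in this basis gives
\begin{equation}
\rho=\sum_j\eta^{1/2}\proj{\psi_j}\eta^{1/2}\otimes J(\psi_j)+\sum_\Gamma X_\Gamma\otimes Y_\Gamma .
\end{equation}
Here $\Gamma$ runs over the $d(d-1)$ Pauli operators $\sigma_x,\sigma_y$ on the pairs $\{\psi_j,\psi_k\}$, with $X_\Gamma=\eta^{1/2}\Gamma\eta^{1/2}$ and $Y_\Gamma=\frac12\Tr_{\mathsf S}(\Gamma J)$. The first sum is separable. We have $\|X_\Gamma\|_1\le2/d$. If $\phi_\pm$ are the eigenvectors of $\Gamma$ with eigenvalues $\pm1$, then $Y_\Gamma=\frac12[J(\phi_+)-J(\phi_-)]$. So $Y_\Gamma$ is traceless, and $\|Y_\Gamma\|_1\le2\kappa/d$ by Lemma 1.

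Splitting both factors into positive and negative parts writes $X_\Gamma\otimes Y_\Gamma$ as a difference of two separable positive operators. Each has trace $\frac12\|X_\Gamma\|_1\|Y_\Gamma\|_1\le2\kappa/d^2$. Summing over $\Gamma$ gives $\mathcal R\le2\kappa$, which implies Eq.~(\ref{Rb}). $\square$

None of these growth rates can be lowered.

{\sl Theorem 4.}
Let $k$ be the largest odd integer with $k\le n-1$.

(a) If $d\sin^2(\pi/2k)\le1$, some assignment of degree $n$ sends $\openone/d$ to a maximally entangled pure state. Consequently, for each $n\ge4$ there is an assigned state for which $\chi$, $Q$, and the discord are all at least $2\log(n-2)-2$, and $I\ge4\log(n-2)-4$.

(b) The supremum of $\mathcal R$ over assignments of degree $n\ge2$ is at least $k^2$.

{\sl Proof.}
We use the polynomial behind amplitude amplification \cite{bhmt}. For $0<a\le1$ let
\begin{equation}
g(x)=\sqrt x\,\sin\big(k\arcsin\sqrt{ax}\big).
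\end{equation}
Since $k$ is odd, $\sin k\theta$ is an odd polynomial of degree $k$ in $\sin\theta$. Thus $g$ is a polynomial of degree $(k+1)/2$, and $g(x)^2\le x$ on $[0,1]$. Let $\mathsf E$ have basis $\ket0,\dots,\ket d$, and let $\Phi$ be the projector onto $d^{-1/2}\sum_{i=1}^d\ket i\ket i$. Define
\begin{equation}
\A[\xi]=d\,g(\xi)\,\Phi\,g(\xi)+\big[\xi-g(\xi)^2\big]\otimes\proj0 .
\end{equation}
Both terms are positive, the marginal on $\mathsf S$ is $\xi$, and the degree is at most $k+1\le n$. At the maximally mixed state,
\begin{equation}\label{mixed}
\A[\openone/d]=w\,\Phi+(1-w)\frac{\openone}d\otimes\proj0,
\end{equation}
with $w=\sin^2(k\arcsin\sqrt{a/d})$.

For (a), choose $a=d\sin^2(\pi/2k)$, so that $w=1$. The state $\Phi$ has $I=2\log d$, and its $\chi$, $Q$, and discord equal $\log d$. For $n\ge4$ we have $k\ge3$, hence $\sin^{-2}(\pi/2k)\ge4$. The largest admissible $d$ then satisfies
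\begin{equation}
d\ge\frac{3}{4\sin^2(\pi/2k)}\ge\frac{3k^2}{\pi^2}\ge\frac{(n-2)^2}4 .
\end{equation}

For (b), choose $a=1$. By the Cauchy--Schwarz inequality, the observable $d\Phi-\openone\otimes(\openone-\proj0)$ has mean in $[-1,0]$ on every separable state. Its mean on the state (\ref{mixed}) is $(d-1)w$. Hence $\mathcal R\ge(d-1)w$, which tends to $k^2$ as $d\to\infty$. $\square$

{\sl Remark.}
Degree two already permits entanglement. The least degree at which $\openone/d$ can be assigned a purification is of order $\sqrt d$. A purification has $\delta=1$, so Theorem 2 requires $n-1\ge\sqrt{\pi d/8}$. By Theorem 4, any odd $n-1\ge(\pi/2)\sqrt d$ suffices.

\section{Copies and the no-broadcasting theorem}

Reference \cite{rma} interprets an assignment as a broadcast from $\mathsf S$ to $\mathsf E$ that leaves the state of $\mathsf S$ intact. In that reading, Pechukas' theorem is a form of the no-broadcasting theorem \cite{barnum}: a channel that receives one copy of an unknown state and returns it undisturbed cannot correlate it with anything.

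Now let the device receive $n$ copies. We call a consistent assignment \emph{realizable from $n$ copies} if $\A[\eta]=\mathcal L[\eta^{\otimes n}]$ with $\mathcal L$ completely positive and trace preserving.

One such assignment generates all the others. Let $U_i$ exchange copies $1$ and $i$, with $U_1=\openone$, and let $\mathsf C$ be a register of dimension $n$. Define
\begin{equation}
V=\frac1{\sqrt n}\sum_{i=1}^nU_i\otimes\ket i_{\mathsf C},\qquad \A_n[\eta]=V\eta^{\otimes n}V^\dagger .
\end{equation}
The system is copy $1$. The environment $\mathsf E_0$ consists of $\mathsf C$ and the other copies. Tracing out $\mathsf C$ gives $\eta^{\otimes n}$, so $\A_n$ is consistent.

{\sl Theorem 5.}
An assignment is realizable from $n$ copies if and only if $\A=(\mathrm{id}\otimes\Lambda)\circ\A_n$ for a channel $\Lambda$ from $\mathsf E_0$ to $\mathsf E$. Every such assignment satisfies $I(\A[\eta])\le\log n$ for all $\eta$, while
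\begin{equation}\label{cplower}
I(\A_n[\openone/d])\ge\log\frac{nd^2}{d^2+n-1}.
\end{equation}
The supremum of $I$ over all dimensions is therefore $\log n$.

{\sl Proof.}
The ``if'' direction is clear. For the converse, precede $\mathcal L$ by a uniformly random permutation of the copies. This does not change $\A$. Let $\mathcal N$ be the channel that keeps one copy chosen uniformly at random. Both $\Tr_{\mathsf E}\circ\mathcal L$ and $\mathcal N$ now depend only on the permutation average of their input. They agree on the operators $\eta^{\otimes n}$, which span the permutation-invariant operators \cite{watrous}. Hence $\Tr_{\mathsf E}\circ\mathcal L=\mathcal N$.

A Stinespring isometry of $\mathcal L$ is thus one of $\mathcal N$, and so is $V$. Two Stinespring isometries of a channel differ by a partial isometry on the discarded system \cite{watrous}. This gives $\mathcal L[X]=(\mathrm{id}\otimes\Lambda)[VXV^\dagger]$ for a channel $\Lambda$.

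By data processing, it suffices to bound $I$ for $\A_n$. Since $V$ is an isometry, $S(\mathsf{SE}_0)=nS(\eta)$, and so
\begin{equation}\label{Iuniv}
I(\A_n[\eta])=S(\mathsf E_0)-(n-1)S(\eta).
\end{equation}
Subadditivity gives $S(\mathsf E_0)\le\log n+(n-1)S(\eta)$, which proves the upper bound.

For $\eta=\openone/d$ the state of $\mathsf E_0$ is
\begin{equation}
\frac1{nd^n}\sum_{i,j}\Tr_1(U_iU_j)\otimes\ket i\bra j .
\end{equation}
For $i=j$ the partial trace is $d\openone$. For $i\ne j$ the permutation $U_iU_j$ moves copy $1$, so its partial trace is a permutation of the other copies. The purity of this state is therefore
\begin{equation}
\frac{nd^{n+1}+n(n-1)d^{n-1}}{n^2d^{2n}}=\frac{d^2+n-1}{nd^{n+1}} .
\end{equation}
The entropy is at least minus the logarithm of the purity. Inserting this in Eq.~(\ref{Iuniv}) gives Eq.~(\ref{cplower}). $\square$

{\sl Remark.}
To bring the mutual information at $\openone/d$ within one bit of its maximum $2\log d$, a channel needs at least $d^2/2$ copies, and $d^2$ copies suffice. A general polynomial assignment reaches the maximum at degree of order $\sqrt d$. The two classes coincide at $n=1$, and their growth rates in Table~\ref{tab} differ by a factor of four.

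\section{Conclusion}

Pechukas' theorem is the first case of a quantitative relation between the nonlinearity of an assignment and its correlations. Consistent, positive assignments of degree $n$ have the normal form (\ref{normal}), and the largest distance between their conditional environment states is given exactly by Eq.~(\ref{Delta}). Their mutual information, discord, and robustness of entanglement can grow as $4\log n$, $2\log n$, and $n^2$, and no faster, however large the system and the environment are. We have not determined the best additive constants for the first two or the best prefactor for the third. When the assignment must be produced by a channel from $n$ copies, the limit on the mutual information is exactly $\log n$.

\appendix
\section{The extremal polynomial}\label{app}

{\sl Proposition 1.}
The function $\Delta_n$ is nondecreasing, is given by Eq.~(\ref{Delta}), and satisfies $\Delta_n(b)\le\kappa b$.

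{\sl Proof.}
We use Chebyshev's classical alternation argument. If $f$ satisfies Eq.~(\ref{class}) and $b<b'$, then so does $s\mapsto f(sb/b')$. Hence $\Delta_n$ is nondecreasing.

The polynomial $f_m(s)=-T_m(c-(1+c)s)$ satisfies Eq.~(\ref{class}). At the points
\begin{equation}
s_j=\frac{c-\cos(j\pi/m)}{1+c},\qquad j=1,\dots,m,
\end{equation}
which obey $0<s_1<\dots<s_m=1$, it takes the values $(-1)^{j-1}$. Thus $\Delta_n(b)=1$ for $b\ge s_1$.

For $b\le s_1$, interpolate any admissible $f$ at $0,s_1,\dots,s_m$:
\begin{equation}
f(b)=\sum_{j=1}^mf(s_j)\,\ell_j(b),\quad \ell_j(b)=\frac b{s_j}\prod_{l\ne j}\frac{b-s_l}{s_j-s_l}.
\end{equation}
Here $(-1)^{j-1}\ell_j(b)\ge0$. Therefore $f(b)\le\sum_j|\ell_j(b)|=f_m(b)$, which proves Eq.~(\ref{Delta}).

Finally, all $m-1$ zeros of the polynomial $f_m(s)/s$ lie in $(s_1,1)$, so it is positive and nonincreasing on $[0,s_1]$. Its value at zero is
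\begin{equation}
f_m'(0)=\frac{m(1+c)}{\sin(\pi/2m)}=\kappa .
\end{equation}
This gives $\Delta_n(b)\le\kappa b$ for $b\le s_1$. For larger $b$ we have $\Delta_n(b)=1=f_m(s_1)\le\kappa s_1\le\kappa b$. $\square$

\end{document}
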